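# A finite-volume proof of the freezing transition for the sand-flip process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maes, Redig and Saada proved that the one-dimensional sandpile process with additions at rate $\alpha$ and spin flips at rate $1$ is ergodic, and that its invariant measure freezes at $\alpha=1$. We give a short, self-contained proof of their full theorem. It never uses the generator of the infinite, non-Feller process. Ergodicity, the density and the freezing time all follow from counting grains in a finite interval.

## 1. The theorem

### The process

Identify $\eta\in\{1,2\}^{\mathbb Z}$ with the set $\{x:\eta(x)=2\}$ of *occupied* sites, and call the other sites *holes*. Intervals of sites are subsets of $\mathbb Z$.

Let $B\subset\mathbb Z$ be finite. Adding a grain at a hole fills it. Adding a grain at $x\in B$ causes an avalanche, with result
$$a_xB=(B\cup\{x^-,x^+\})\setminus\{x^-+x^+-x\},$$
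where $x^-<x<x^+$ are the nearest holes on either side of $x$.

In the *sand-flip process*, every site receives grains at rate $\alpha>0$ and flips at rate $1$. The precise definition is as follows [1, §2.1]. Let $S_n(t)$ be the semigroup of the Markov chain on finite sets with

- births $B\to B\cup\{x\}$ at rate $1+\alpha$, for $x\in[-n,n]\setminus B$;
- deaths $B\to B\setminus\{x\}$ at rate $1$, for $x\in B$;
- avalanches $B\to a_xB$ at rate $\alpha$, for $x\in B$.

This chain does not explode, since a jump increases $|B|$ by at most one and the total jump rate is at most $(1+\alpha)(|B|+2n+1)$. The transition probabilities of the sand-flip process are determined by
$$S(t)f(A)=\sup_n\ \sup_{B\subset A,\ B\text{ finite}}S_n(t)f(B) \tag{1}$$
for $A\subset\mathbb Z$ and increasing local functions $f$. (We cite the arXiv version of [1]. Evident misprints in its §2.1 are corrected here to agree with its formal generator and with [2].)

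**Theorem.** *Let $\alpha>0$.*

**(a)** *The process has a unique invariant probability measure $\mu$, and $\nu S(t)\to\mu$ for every initial law $\nu$. On any finite set $W$, the marginals of $\nu S(t)$ and $\mu$ are within total variation distance $|W|e^{-2t}$.*

**(b)** *For every initial configuration $\eta$ and every $t\ge0$,*
$$\mathbb P_\eta(\eta_t(0)=2)\ \ge\ \min\Big\{1,\ \frac{1+\alpha}{2}\,(1-e^{-2t})\Big\},$$
*with equality for $\eta\equiv1$.*

**(c)** *If $\alpha\ge1$, then $\mu$ is the point mass at $\eta\equiv2$. Moreover, $\mathbb P_\eta(\eta_t(0)=2)=1$ for all $\eta$ if and only if $t\ge\frac12\log\frac{\alpha+1}{\alpha-1}$. This threshold is infinite when $\alpha=1$.*

**(d)** *If $\alpha<1$, then $\mu(\eta(0)=1)=(1-\alpha)/2$. The measure $\mu$ is translation invariant, is mixing under translations, is not a product measure, and gives positive probability to every nonempty cylinder.*

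### Previous work and what is new

Apart from small refinements, this is the main theorem of Maes, Redig and Saada [1, Theorem 1], together with their formula for the density before freezing. Theirs is the only previous proof I know. It builds on the study of the pure sandpile process by Maes, Redig, Saada and Van Moffaert [2].

That proof derives a differential equation for the density in infinite volume. To justify the equation, it expands $S(t)$ as a power series on "decent" configurations and invokes a lemma from [2] that spatial mixing is preserved for short times. It then iterates over time steps that shrink with the density of holes. Mixing of $\mu$ is obtained by adapting a theorem of Andjel [3].

The contribution here is a proof that needs none of these steps. In a finite interval, the density equation is exact, with one extra term for the grains lost at the ends. Two observations about this term suffice:

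1. It is increasing in the configuration. This gives ergodicity for all $\alpha$ at once.
2. It is negligible per site unless the system has frozen. This gives the density and the freezing time.

The rate in (a) and the "if and only if" in (c) come at no extra cost. We also prove positivity of cylinders, which the arXiv version of [1] states without giving an argument.

Several ideas are borrowed. Labelling an avalanche by the hole it creates is the idea behind the monotone coupling in [2]. Testing the product property on consecutive holes comes from [1]. We use Poisson clocks in the manner of Harris [4], and run them from the past in the manner of Propp and Wilson [5]. No result of these papers is assumed. Beyond elementary facts about Markov chains, we use only the ergodic theorem and the fact that a factor of an i.i.d. sequence is mixing.

## 2. Finite boxes on one probability space

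For $y\in\mathbb Z$, define three *moves at $y$* on finite sets:
$$b_yB=B\cup\{y\},\qquad d_yB=B\setminus\{y\},\qquad
v_yB=\begin{cases}(B\cup\{y^-,y^+\})\setminus\{y\},&y\in B,\\ B,&y\notin B.\end{cases}$$
For $x\in B$ we have $a_xB=v_{x^-+x^+-x}B$, and the reflection $x\mapsto x^-+x^+-x$ permutes each maximal interval of $B$. So applying every $v_y$ at rate $\alpha$ gives exactly the avalanche transitions.

The moves have two properties.

- **(M)** Each move is increasing with respect to inclusion.
- **(H)** A move at $y$ can create a hole only at $y$.

Only (M) for $v_y$ needs comment. We have $x\in v_yB$ exactly when $x\ne y$ and either $x\in B$, or $B$ contains $y$ and every site strictly between $x$ and $y$. This condition is increasing in $B$.

Give $b_y,d_y,v_y$ independent Poisson clocks on the time axis $\mathbb R$, with rates $1+\alpha$, $1$, $\alpha$ respectively. For a finite interval $\Lambda$, the *box chain* on subsets of $\Lambda$ evolves by this rule: when a clock rings, apply its move and intersect the result with $\Lambda$. Clocks outside $\Lambda$ have no effect.

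Let $\Phi^\Lambda_{s,t}(A)$ be the state of this chain at time $t$ when it starts from $A\cap\Lambda$ at time $s$. By (M) and induction over the rings, $\Phi^\Lambda_{s,t}(A)$ is increasing in both $A$ and $\Lambda$. Put
$$\Phi_{s,t}(A)=\bigcup_\Lambda\Phi^\Lambda_{s,t}(A).$$

**Lemma.** *The set $\Phi_{0,t}(A)$ has the law of the sand-flip process at time $t$, started from $A$.*

*Proof.* Realize the $S_n$-chain $Z$, started from a finite $B\subset A$, by using the same clocks and ignoring births outside $[-n,n]$. Property (M) and induction over the jumps give two comparisons.

First, if $B=A\cap[-n,n]$, then $\Phi^{[-n,n]}_{0,t}(A)\subset Z_t$, because the births that $Z$ ignores do not affect this box chain either.

Second, for any $n$ and any finite $B\subset A$, the chain $Z$ stays in some random finite interval $\Lambda$ up to time $t$. Intersecting with $\Lambda$ therefore does not affect $Z$. Since $Z$ merely omits some births, $Z_t\subset\Phi^\Lambda_{0,t}(A)\subset\Phi_{0,t}(A)$.

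Thus (1) gives, for increasing local $f$,
$$\mathbb Ef\big(\Phi^{[-n,n]}_{0,t}(A)\big)\le S(t)f(A)\le\mathbb Ef\big(\Phi_{0,t}(A)\big).$$
Let $n\to\infty$. Increasing local functions determine the law. ∎

Each $\Phi^\Lambda_{s,t}$ depends on only finitely many sites of its argument, so it commutes with increasing unions. Hence so does $\Phi_{s,t}$. Also, for $s\le t\le u$,
$$\Phi_{t,u}(\Phi_{s,t}(A))=\bigcup_{\Lambda,\Lambda'}\Phi^\Lambda_{t,u}\big(\Phi^{\Lambda'}_{s,t}(A)\big)=\Phi_{s,u}(A), \tag{2}$$
since by monotonicity the union can be restricted to $\Lambda=\Lambda'$.

### An invariant measure

Run the two extreme configurations from the past:
$$X_t=\Phi_{-t,0}(\emptyset),\qquad Y_t=\Phi_{-t,0}(\mathbb Z).$$
Define $X_t^\Lambda$ and $Y_t^\Lambda$ in the same way from $\Phi^\Lambda$. Starting earlier from $\emptyset$ can only enlarge the result, so $X_t^\Lambda$ and $X_t$ increase with $t$.

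Let $X=\bigcup_tX_t$, and let $\mu$ be its law. The set $X$ is independent of the clocks after time $0$. By (2),
$$\Phi_{0,u}(X)=\bigcup_t\Phi_{-t,u}(\emptyset),$$
which has the same law as $X$. So $\mu$ is invariant.

The sets $X_t$, $Y_t$ and $X$ are translation-equivariant measurable functions of the clocks, which are i.i.d. over sites. Their laws are therefore translation invariant and mixing. The ergodic theorem gives:

- **(E)** If $\mathbb P(0\in X_t)<1$, then almost surely $X_t$ has infinitely many holes on each half-line. The same holds for $X$.

## 3. Counting grains

Take $\Lambda=[1,N]$. In the box chain, the avalanche $v_y$ with $y\in B$ increases $|B|$ by one, except that one grain is lost on the left if $[1,y]\subset B$ and one is lost on the right if $[y,N]\subset B$. Grains are thus lost at rate $\alpha\ell(B)$, where
$$\ell(B)=\sum_{y=1}^N\Big(\mathbf 1\{[1,y]\subset B\}+\mathbf 1\{[y,N]\subset B\}\Big).$$
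Adding the contributions of births, deaths and avalanches, the drift of $|B|$ is
$$(1+\alpha)(N-|B|)-|B|+\alpha\big(|B|-\ell(B)\big)=(1+\alpha)N-2|B|-\alpha\ell(B).$$
Write $q(t)=\frac{1+\alpha}2(1-e^{-2t})$. Integrating the forward equation of this finite chain gives
$$\frac{\mathbb E|X_t^\Lambda|}N=q(t)-\frac\alpha N\int_0^te^{-2(t-s)}\,\mathbb E\ell(X_s^\Lambda)\,ds, \tag{3}$$
$$\frac{\mathbb E|Y_t^\Lambda|}N=e^{-2t}+q(t)-\frac\alpha N\int_0^te^{-2(t-s)}\,\mathbb E\ell(Y_s^\Lambda)\,ds. \tag{4}$$

As $N\to\infty$, the left sides tend to $\mathbb P(0\in X_t)$ and $\mathbb P(0\in Y_t)$. Indeed, for $k<x\le N-k$, monotonicity in the box and translation invariance give
$$\mathbb P\big(0\in X_t^{[-k,k]}\big)\le\mathbb P(x\in X_t^\Lambda)\le\mathbb P(0\in X_t).$$
Average over $x$, let $N\to\infty$, and then let $k\to\infty$. The same argument applies to $Y_t$.

**Proof of (a).** The function $\ell$ is increasing and $X_s^\Lambda\subset Y_s^\Lambda$. Subtracting (3) from (4) and letting $N\to\infty$ therefore gives
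$$\mathbb P(0\in Y_t\setminus X_t)\le e^{-2t}.$$
Every $\Phi_{-t,0}(A)$ lies between $X_t$ and $Y_t$. So, outside an event of probability at most $|W|e^{-2t}$, all initial sets $A$ give the same result on $W$. Choosing initial sets with laws $\nu$ and $\mu$, independently of the clocks, proves the total variation bound. Convergence and uniqueness follow. ∎

**Proof of (b).** Let $p(t)=\mathbb P(0\in X_t)$. By (3), $p(t)\le q(t)$.

Suppose that $p(t)<1$. For all $s\le t$ we have $X_s^\Lambda\subset X_t$, so
$$\frac{\mathbb E\ell(X_s^\Lambda)}N\le\frac2N\sum_{k=1}^N\mathbb P([1,k]\subset X_t).$$
By (E), $\mathbb P([1,k]\subset X_t)\to0$ as $k\to\infty$, so the right side tends to $0$ as $N\to\infty$. Now (3) gives $p(t)=q(t)$.

Thus either $p(t)=1\le q(t)$ or $p(t)=q(t)<1$. In both cases $p(t)=\min\{1,q(t)\}$. The inequality for other initial configurations follows from monotonicity. ∎

**Proof of (c).** Letting $t\to\infty$ gives
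$$\mathbb P(0\in X)=\min\Big\{1,\frac{1+\alpha}2\Big\}. \tag{5}$$
For $\alpha\ge1$, this means that $X=\mathbb Z$ almost surely. The second assertion follows from (b), since $q(t)\ge1$ exactly when $e^{-2t}\le(\alpha-1)/(\alpha+1)$. ∎

## 4. Proof of (d)

Let $\alpha<1$. Translation invariance and mixing were proved in Section 2. By (5), occupied sites have density $p=(1+\alpha)/2$ and holes have density $\rho=(1-\alpha)/2$. Two assertions remain.

### The measure is not a product

Let $W=\{1,2,3\}\subset\Lambda$. The law of $X^\Lambda=\bigcup_tX_t^\Lambda$ is the limiting law of the finite box chain, so it is stationary for that chain. We balance the flows into and out of the set of states $\{B:B\cap W=\emptyset\}$.

By (H), the chain can enter this set only by a move at $y$ from a state with $B\cap W=\{y\}$. That move must be a death, because the avalanche $v_y$ fills a neighbour of $y$ in $W$.

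The chain leaves the set by a birth in $W$, or by an avalanche in an occupied interval adjacent to $W$. The total length of these intervals is
$$R(B)=\sum_{k\ge1}\Big(\mathbf 1\{[1-k,0]\subset B\}+\mathbf 1\{[4,3+k]\subset B\}\Big).$$
Hence
$$\mathbb P(|X^\Lambda\cap W|=1)=\mathbb E\Big[\big(3(1+\alpha)+\alpha R(X^\Lambda)\big)\,\mathbf 1\{X^\Lambda\cap W=\emptyset\}\Big].$$

Suppose that $\mu$ is a product measure. Then $R(X)$ is independent of $X\cap W$ and has finite mean $2p/\rho$. As $\Lambda\uparrow\mathbb Z$, we have $X^\Lambda\uparrow X$ and $R(X^\Lambda)\uparrow R(X)$. Dominated convergence gives
$$3p\rho^2=\Big(6p+\frac{2\alpha p}\rho\Big)\rho^3=(3-\alpha)\,p\rho^2,$$
which is impossible because $\alpha,p,\rho>0$.

### Cylinders have positive probability

Fix a finite set $W$ and a subset $V\subset W$. We show that $\mathbb P(X\cap W=V)>0$ by writing the pattern $V$ between two holes, which shield it from avalanches.

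By (E), there are sites $i<j$ with $W\subset(i,j)$ and $\mathbb P(i,j\notin X)>0$. So for small $\varepsilon>0$ the event
$$G=\{i,j\notin X,\text{ and no clock in }[i,j]\text{ rings during }(-\varepsilon,0]\}$$
has positive probability.

Replace the clocks in $W\times(-\varepsilon,0]$ by independent copies. Let $X'$ be the resulting version of $X$, which also has law $\mu$. Let $G'$ be the event that the copies ring exactly once at each $y\in W$, with the move $b_y$ if $y\in V$ and the move $d_y$ otherwise. By independence, $\mathbb P(G\cap G')>0$.

On $G\cap G'$, fix $t>\varepsilon$ and $\Lambda\supset[i,j]$. Run the box chain from $\emptyset$ at time $-t$, once with the old clocks and once with the new ones. The two runs agree up to time $-\varepsilon$.

In the old run, $i$ and $j$ are holes at time $0$, since $X_t^\Lambda\subset X$. Their clocks do not ring during $(-\varepsilon,0]$, so by (H) they are holes throughout $[-\varepsilon,0]$.

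When $i$ and $j$ are holes, a move at a site outside $[i,j]$ neither depends on nor changes the configuration in $(i,j)$. By induction over the rings in $(-\varepsilon,0]$, the two runs therefore continue to agree outside $W$, and only the prescribed births and deaths affect $W$. So the new run ends with the pattern $V$ on $W$.

Taking the union over $t$ and $\Lambda$ gives $X'\cap W=V$ on $G\cap G'$. This proves (d) and completes the proof of the theorem. ∎
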